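\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of power saving for the Brown--Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f(n,v,e)$ for the largest number of triples on $n$ points among which no $e$ triples cover at most $v$ points. Janzer, Methuku, Milojevi\'c and Sudakov proved that $f(n,e+\lfloor\log_2 e\rfloor+38,e)=O(n^{2-\varepsilon})$ for every $e\ge 3$ and some $\varepsilon=\varepsilon(e)>0$. We give a short, self-contained proof of their theorem by counting paths with few colours in a properly edge-coloured graph. The only tool is the Cauchy--Schwarz inequality. The argument yields the stronger bound $f(n,e+\lceil\log_2 e\rceil+2,e)=O(n^{2-1/(e-1)})$, in which the number of vertices is within one of that in the S\'ark\"ozy--Selkow theorem.
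\end{abstract}

\section{Introduction}

How dense must a hypergraph be before some small set of vertices is forced to carry many edges? Brown, Erd\H{o}s and S\'os \cite{BES1,BES2} began the systematic study of this question in 1973. Call a $3$-uniform hypergraph a \emph{$(v,e)$-configuration} if it has $e$ or more edges and $v$ or fewer vertices, and let $f(n,v,e)$ be the largest number of edges in an $n$-vertex $3$-uniform hypergraph with no such subhypergraph. The best-known problem about this function is the following.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os]\label{conj:BES}
If $e\ge 3$, then $f(n,e+3,e)=o(n^2)$.
\end{conjecture}

Only the case $e=3$, the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}, has been settled. For larger $e$, subquadratic bounds are known when more vertices are allowed.

\begin{theorem}[S\'ark\"ozy and Selkow \cite{SaSe}]\label{thm:SS}
If $e\ge 3$, then $f(n,e+\lfloor\log_2 e\rfloor+2,e)=o(n^2)$.
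\end{theorem}

Solymosi and Solymosi \cite{SoSo} saved one vertex when $e=10$, and Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} lowered the number of vertices to $e+O(\log e/\log\log e)$. These proofs rest on regularity lemmas and do not save a power of $n$.

Such a saving is impossible in Conjecture~\ref{conj:BES}, since $f(n,e+3,e)\ge n^{2-o(1)}$ for $3\le e\le 11$ by \cite{RS,GS,KSW}. Gowers and Long \cite{GL} conjectured that it becomes possible with $e+4$ vertices. Janzer, Methuku, Milojevi\'c and Sudakov proved an approximate form of that conjecture.

\begin{theorem}[Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS}]\label{thm:JMMS}
If $e\ge 3$, then $f(n,e+\lfloor\log_2 e\rfloor+38,e)=O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(e)>0$.
\end{theorem}

They also report that Conlon, Gishboliner--Levanzov--Shapira, and Gao et al.\ independently obtained a power saving with $e+O(\log e)$ vertices. We know of those arguments only through that report. Here we give a short proof of Theorem~\ref{thm:JMMS} in a stronger form.

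\begin{theorem}\label{thm:main}
Let $e\ge 3$ and $\ell=\lceil\log_2 e\rceil$. Then
\[
f(n,e+\ell+2,e)=O(n^{2-\varepsilon}),\qquad\text{where }\ \varepsilon=2^{1-\ell}\ge\frac1{e-1}.
\]
\end{theorem}

Since $f(n,v,e)$ is non-increasing in $v$, this implies Theorem~\ref{thm:JMMS}, even with $3$ in place of $38$. When $e$ is a power of two, it gives a power saving in Theorem~\ref{thm:SS} itself.

\subsection{Proof overview and notation}

We use the standard translation in which a triple $xyz$ becomes a graph edge $xy$ of colour $z$. For an edge-coloured graph $F$, let $v(F)$, $e(F)$ and $c(F)$ be its numbers of vertices, edges and colours, and call
\[
\Delta(F)=v(F)+c(F)-e(F)
\]
its \emph{deficiency}. We seek a subgraph with $e$ edges and deficiency at most $\ell+2$. A path with $e$ edges and at most $\ell+1$ colours will do.

The main observation is that the length of a path can be doubled at the cost of one colour. Take two paths leaving the same vertex $x$, and suppose that their sets of colours agree once the colour of each path's first edge is removed from its set. If they meet only at $x$, their union is a path with at most one more colour than either of them. Starting from a single edge, this operation might produce the colour sequences
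\[
a,\qquad a\,|\,b,\qquad ba\,|\,cb,\qquad bcab\,|\,dacd,
\]
where the bar marks $x$. The last path has $8$ edges, $9$ vertices and $4$ colours, so it gives a $(13,8)$-configuration.

The Cauchy--Schwarz inequality supplies many pairs of paths to join, but the two paths may meet again at some vertex $y$. A path between $x$ and $y$ has one more edge than it has internal vertices, and the spare edge pays for its one extra colour. So if many of the paths pass through $y$, their union already contains the required subgraph.

The overall scheme comes from \cite{JMMS}, which draws in turn on \cite{CGLS}: one glues configurations in pairs, and either the number of edges doubles or the overlaps create a sunflower-like structure of small deficiency. What is new here is to apply the scheme to the family of all paths with few colours, using the gluing rule above. This family is visibly closed under gluing, and a path can be cut to any length. We therefore do not need the good sets and eligible hypergraphs of \cite{JMMS}, the starting configuration built from a rainbow $K_{16,16}$, the random partitions, the Erd\H{o}s--Rado sunflower lemma, or the final deletion of vertices of degree one.

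A \emph{path} always has distinct vertices and at least one edge, and is read in a specified direction. Thus a path and its reverse are counted separately. An edge-colouring is \emph{proper} if edges sharing a vertex have different colours. We write $[n]=\{1,\dots,n\}$, and implied constants depend only on $e$.

\medskip\noindent
\textbf{Organisation of the paper.} Section~\ref{sec:overlap} deals with paths that meet twice. Section~\ref{sec:iteration} contains the doubling step and the deduction of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} discusses how far the bound could be improved.

\section{Proof of Theorem~\ref{thm:main}}

Fix $e\ge 3$ and put $\ell=\lceil\log_2 e\rceil$, so that $2^{\ell-1}\le e-1$ and $e\le 2^\ell$. We assume throughout that $n\ge e$.

\subsection{Overlapping paths}\label{sec:overlap}

We first name the host graphs and the paths to be glued.

\begin{definition}
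Let $G$ be a graph on $[n]$, properly edge-coloured with colours from $[n]$.
\begin{itemize}
\item[(i)] $G$ is \emph{admissible} if it has no subgraph $F$ with $e(F)=e$ and $\Delta(F)\le\ell+2$.
\item[(ii)] Given a vertex $x$ and a set $C$ of colours, an \emph{$(x,C)$-path} is a path starting at $x$ in which every edge has either a colour from $C$ or the same colour as the first edge.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:overlap}
Let $x$ and $y$ be distinct vertices of an admissible graph, and let $C$ be a set of at most $\ell-1$ colours. Then fewer than $e$ edges occur as the first edge of an $(x,C)$-path containing $y$.
\end{lemma}

\begin{proof}
Suppose that $P_1,\dots,P_e$ are $(x,C)$-paths containing $y$, with distinct first edges. Shorten them so that they end at $y$. We build a collection of vertices, colours and edges, starting with the vertices $x,y$, the colours in $C$, and no edges. For $i=1,\dots,e$ in turn, walk along $P_i$ backwards, from $y$ to $x$. At each step, add the edge traversed, its endpoints and its colour, unless they are already present. Let $D$ be the current number of vertices plus the number of colours minus the number of edges. Initially $D=|C|+2\le\ell+1$.

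Consider the walk along $P_i$. Each new edge brings at most one new vertex, since the vertex from which we enter it is already present. The whole walk brings at most one new colour, since $P_i$ has at most one colour outside $C$. Hence, during this walk, $D$ never exceeds its value at the start of the walk by more than $1$. Moreover, the last step traverses the first edge of $P_i$. This edge is new, because each $P_j$ has just one edge at $x$ and these edges are distinct. It brings no new vertex, because $x$ is already present. So the walk as a whole adds more edges than vertices, and $D$ is no larger at its end than at its start.

It follows that $D\le\ell+2$ at all times. Every walk adds an edge, so at some moment exactly $e$ edges are present. They form a subgraph $F$ with $\Delta(F)\le D\le\ell+2$, contradicting admissibility.
\end{proof}

\subsection{Iteration}\label{sec:iteration}

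We can now count the paths produced by gluing.

\begin{lemma}\label{lem:doubling}
Let $G$ be admissible, and let $p_k$ be the number of paths in $G$ with exactly $2^k$ edges and at most $k+1$ colours. Put $K=e^e$. Then, for $0\le k\le\ell-1$,
\[
p_{k+1}\ge\frac{p_k^2}{n^{k+1}}-Kp_k.
\]
\end{lemma}

\begin{proof}
A path $P$ counted by $p_k$ has at most $k$ colours other than the colour of its first edge. We may therefore assign to $P$ one \emph{label} $(x,C)$, with $C\subseteq[n]$ and $|C|=k$, such that $P$ is an $(x,C)$-path. There are at most $n^{k+1}$ labels. By the Cauchy--Schwarz inequality, at least $p_k^2/n^{k+1}$ ordered pairs $(P,Q)$ of these paths have equal labels, where we allow $P=Q$.

Suppose that $P$ and $Q$ both have label $(x,C)$ and meet only at $x$. Then the reverse of $P$, followed by $Q$, is a path with $2^{k+1}$ edges and at most $|C|+2=k+2$ colours. Splitting this path at its middle vertex recovers $(P,Q)$. So there are at most $p_{k+1}$ pairs of this kind.

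In every other pair, $Q$ contains a vertex $y\ne x$ of $P$. Fix $P$, and with it the label $(x,C)$. There are $2^k<e$ choices for $y$. By Lemma~\ref{lem:overlap}, there are then fewer than $e$ choices for the first edge of $Q$. Once that edge is chosen, the colours of $Q$ lie in a known set of size at most $k+1\le e$. As the colouring is proper, each of the remaining $2^k-1\le e-2$ edges of $Q$ can be chosen in at most $e$ ways. Thus there are at most $Kp_k$ pairs of the second kind, and $p_k^2/n^{k+1}\le p_{k+1}+Kp_k$.
\end{proof}

It remains to pass from a hypergraph to an admissible graph and solve the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal H$ be a $3$-uniform hypergraph on $[n]$ with no $(e+\ell+2,e)$-configuration. No pair of vertices lies in $e$ triples of $\mathcal H$, as these would cover only $e+2$ vertices. Each triple therefore shares a pair with at most $3(e-2)$ others, and we can greedily select at least $e(\mathcal H)/(3e)$ triples, no two of which share a pair.

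For each selected triple $x<y<z$, place an edge $xy$ of colour $z$ in a graph $G$ on $[n]$. Since no two selected triples share a pair, these edges are distinct and the colouring is proper. A subgraph $F\subseteq G$ with $e$ edges comes from $e$ triples covering at most $v(F)+c(F)=e+\Delta(F)$ vertices. Hence $G$ is admissible.

Define $p_k$ as in Lemma~\ref{lem:doubling}. Clearly $p_0=2e(G)$. Also $p_\ell=0$, because the first $e$ edges of a path counted by $p_\ell$ would have $e+1$ vertices and at most $\ell+1$ colours, and so deficiency at most $\ell+2$. Put $q_k=p_k/n^{k+2}$. Lemma~\ref{lem:doubling} says that $q_k(q_k-K/n)\le q_{k+1}$, which implies
\[
q_k\le\frac Kn+\sqrt{q_{k+1}}\qquad(0\le k\le\ell-1).
\]
Starting from $q_\ell=0$, we obtain $q_{\ell-1}=O(n^{-1})$, then $q_{\ell-2}=O(n^{-1/2})$, and so on down to $q_0=O(n^{-\varepsilon})$ with $\varepsilon=2^{1-\ell}$. Therefore
\[
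e(\mathcal H)\le 3e\cdot e(G)=\frac{3e}{2}\,q_0n^2=O(n^{2-\varepsilon}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The ceiling in Theorem~\ref{thm:main} cannot be replaced by a floor for all $e$, since $f(n,6,3)\ge n^{2-o(1)}$ \cite{RS}. For $e=5,6,7$, a power saving with the floor would be exactly the corresponding case of the Gowers--Long conjecture.

The saving in the exponent is within a logarithmic factor of the best possible. The probabilistic bound $f(n,v,e)=\Omega(n^{(3e-v)/(e-1)})$ of \cite{BES1} gives $f(n,e+\ell+2,e)=\Omega(n^{2-\ell/(e-1)})$. So Theorem~\ref{thm:main}, which has $\varepsilon\ge 1/(e-1)$, fails for every $\varepsilon>\lceil\log_2 e\rceil/(e-1)$.

\begin{thebibliography}{99}

\bibitem{BES1} W.~G. Brown, P.~Erd\H{o}s and V.~T. S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, New York, 1973, 53--63.

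\bibitem{BES2} W.~G. Brown, P.~Erd\H{o}s and V.~T. S\'os, On the existence of triangulated spheres in $3$-graphs, and related problems, \emph{Period. Math. Hungar.} \textbf{3} (1973), 221--228.

\bibitem{CGLS} D.~Conlon, L.~Gishboliner, Y.~Levanzov and A.~Shapira, A new bound for the Brown--Erd\H{o}s--S\'os problem, \emph{J. Combin. Theory Ser. B} \textbf{158} (2023), 1--35.

\bibitem{GS} G.~Ge and C.~Shangguan, Sparse hypergraphs: new bounds and constructions, \emph{J. Combin. Theory Ser. B} \textbf{147} (2021), 96--132.

\bibitem{GL} W.~T. Gowers and J.~Long, The length of an $s$-increasing sequence of $r$-tuples, \emph{Combin. Probab. Comput.} \textbf{30} (2021), 686--721.

\bibitem{JMMS} O.~Janzer, A.~Methuku, A.~Milojevi\'c and B.~Sudakov, Power saving for the Brown--Erd\H{o}s--S\'os problem, \emph{Discrete Analysis} 2025:5, 16 pp.; arXiv:2311.12765.

\bibitem{KSW} X.~Kong, C.~Shangguan and X.~Wang, A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem, arXiv:2611.05261 (2026).

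\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, Amsterdam, 1978, 939--945.

\bibitem{SaSe} G.~N. S\'ark\"ozy and S.~Selkow, An extension of the Ruzsa--Szemer\'edi theorem, \emph{Combinatorica} \textbf{25} (2005), 77--84.

\bibitem{SoSo} D.~Solymosi and J.~Solymosi, Small cores in $3$-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{122} (2017), 897--910.

\end{thebibliography}

\end{document}
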